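\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\HH{\mathcal H}
\def\EE{\mathcal E}
\def\eps{\varepsilon}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\esup}{ess\,sup}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\title[Near-extremals of the P\'olya-Szeg\H{o} inequality]
{On the near-extremals of the\\ P\'olya-Szeg\H{o} inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonnegative Sobolev function is close to a translate of its symmetric
decreasing rearrangement if both its P\'olya-Szeg\H{o} deficit and the set
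where the rearrangement is almost flat are small. We determine the optimal
dependence on these two quantities.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent Fix $n\ge2$ and $1<p<\infty$. Consider a function $u\ge0$ on
$\RR^n$ whose level sets $\{u>t\}$, $t>0$, have finite measure and whose
distributional gradient belongs to $L^p$. We call such a function
{\em admissible}. According to the {\em P\'olya-Szeg\H{o}
inequality}~\cite{PS}, its symmetric decreasing rearrangement $u^\star$ is
again admissible, and the {\em deficit}
\[
\delta(u)=\|\nabla u\|_p^p-\|\nabla u^\star\|_p^p
\]
is nonnegative. We ask how well the deficit controls the distance
\[
d_q(u)=\inf_\tau\|u-u^\star\circ\tau\|_q\,,
\]
where $\tau$ runs over the translations of $\RR^n$.

The part of a graph that stands on a plateau can be moved at no cost, and
the part that stands on a gentle slope can be moved at little cost. An
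answer must therefore involve the sets
\[
C_\sigma=\bigl\{x: 0<u^\star(x)<\esup u,\ |\nabla u^\star(x)|\le\sigma\bigr\}\,,
\qquad \sigma\ge0\,.
\]

Most is known about {\em extremals}, for which $\delta(u)=0$. Brothers and
Ziemer~\cite{BZ} showed that an extremal is a translate of $u^\star$ if
$C_0$ is a null set, and Cianchi and Fusco~\cite{CF} estimated $d_1(u)$ by a
power of its measure $|C_0|$. Burchard and Ferone~\cite[Theorem 1]{BF} proved
that all extremals in $L^q$ obey
\begin{equation}\label{eq:BF}
d_q(u)\le \Bigl(\frac{2\omega_{n-1}}{\omega_n}\Bigr)^{1/q}\,
\|u\|_q^{1/n'}\,\|u^\star\chi_{C_0}\|_q^{1/n}\,.
\end{equation}
Here $\omega_n$ is the volume of the unit ball, and $n'=n/(n-1)$.

For positive deficit, the general result is due to Cianchi, Esposito, Fusco,
and Trombetti~\cite[Theorem 1.1]{CEFT}. It concerns functions supported on a
set of finite measure, scaled so that
\begin{equation}\label{eq:normal}
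|\{u>0\}|=1\,,\qquad \|\nabla u^\star\|_p=1\,,
\end{equation}
and asserts that
\begin{equation}\label{eq:CEFT}
d_1(u)\le K\bigl(|C_{\delta(u)^{\gamma_1}}|+\delta(u)\bigr)^{\gamma_2}
\end{equation}
for {\em some} positive $\gamma_1,\gamma_2,K$ that depend on $n$ and $p$.

Our purpose is to obtain such estimates with the best possible exponents.
The first result extends \eqref{eq:BF} from extremals to all admissible
functions.

\begin{Theorem}\label{main}
Let $u$ be admissible, and let $\sigma>0$. If the set $\{u=\esup u\}$ has
positive measure $\omega_na^n$, let $\sigma\le a^{-1}\esup u$. Then
\begin{equation}\label{eq:main}
d_q(u)\le K\Bigl(\|u\|_q^{1/n'}\,\|u^\star\chi_{C_\sigma}\|_q^{1/n}
+\|u\|_q^{1/2}\,\|u^\star\chi_{B}\|_q^{1/2}\Bigr)
\end{equation}
whenever $1\le q<\infty$ and $u\in L^q$. Here, $B$ is the centered ball of
measure $\delta(u)/\sigma^p$, and $K$ depends only on $n$ and $p$.
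\end{Theorem}

The exponents $1/n$ and $1/2$ are optimal for every $q$. If $u$ is bounded
and $q=1$, the second term is at most
$(\|u\|_1\|u\|_\infty\,\delta(u)/\sigma^p)^{1/2}$.

Under the normalization \eqref{eq:normal}, we find the optimal bound for
every $q$ below the Sobolev exponent, including $q=\infty$ if $p>n$. For
$\kappa>0$, set
\[
\EE_\kappa(m,\eta)=
\begin{cases}
m^{1/2}+\bigl(\eta\log(2+1/\eta)\bigr)^{1/2}
 &\text{if $n=2$ and $\kappa=\frac12$}\,,\\[2pt]
m^{\min\{\kappa,1\}}+\eta^{\min\{\kappa,1/2\}}&\text{otherwise}\,.
\end{cases}
\]

\begin{Theorem}\label{finite}
Let $u$ be admissible and satisfy \eqref{eq:normal}. Let $1\le q\le\infty$ be
such that $\kappa=\frac1n+\frac1q-\frac1p$ is positive. Then
\begin{equation}\label{eq:finite}
d_q(u)\le K\,\EE_\kappa\Bigl(|C_\sigma|,\frac{\delta(u)}{\sigma^p}\Bigr)
\qquad (0<\sigma\le1)\,,
\end{equation}
where $K$ depends only on $n$, $p$, and $q$.
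\end{Theorem}

Both exponents are optimal for all $n,p,q$. The logarithm, which appears only
for $n=2$ and $q=p$, is necessary. We will deduce that \eqref{eq:CEFT} holds
for all admissible functions satisfying \eqref{eq:normal} {\em if and only if}
\begin{equation}\label{eq:range}
\gamma_2\le(1-p\gamma_1)\,\min\Bigl\{\frac12,\ 1+\frac1n-\frac1p\Bigr\}\,.
\end{equation}

For a particular rearrangement, the rate of stability may be better than
these universal bounds. The last theorem identifies it.

\begin{Theorem}\label{profile}
Let $v\ne0$ be an admissible symmetric decreasing function with compact
support. Set
\[
W(r)=\min\Bigl\{\int_{|x|<r}|\nabla v|\,dx\,,\ \int_{|x|>r}|\nabla v|\,dx\Bigr\}\,,
\]
and let $r_0$ be a radius where the two integrals agree. Up to constant
factors that depend on $v,n,p$ but not on $t\ge0$,
\begin{equation}\label{eq:profile}
\sup_{u^\star=v,\ \delta(u)\le t}d_1(u)\ \approx\
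\sup_\vartheta\int|\nabla v(x)|\,
\min\Bigl\{|x|,\Bigl|\int_{r_0}^{|x|}\vartheta\,dr\Bigr|\Bigr\}\,dx\,,
\end{equation}
where $\vartheta:(0,\infty)\to[0,1]$ runs over the measurable functions with
$\int|\nabla v|^p\vartheta(|x|)^2dx\le t$. In particular, an inequality
$d_1(u)^2\le K\delta(u)$ holds for all admissible $u$ with $u^\star=v$ if and
only if
\begin{equation}\label{eq:criterion}
\int_{\{0<v<\esup v\}}\frac{W(|x|)^2}{|x|^{2n-2}\,|\nabla v|^p}\,dx<\infty\,.
\end{equation}
\end{Theorem}

For example, the cone $(1-|x|)_+$ satisfies \eqref{eq:criterion} for every
$p$, and the paraboloid $(1-|x|^2)_+$ does so exactly when $p<n+4$.

\smallskip
Let us compare these statements with earlier work. For an extremal, letting
$\sigma\to0$ in Theorem~\ref{main} gives \eqref{eq:BF} up to the value of the
constant. In the same way, the cases $q=p$ and $q=\infty$ of
Theorem~\ref{finite} give Theorems 2 and 3 of~\cite{BF} for supports of
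finite measure. For $q<p$, Theorem~\ref{finite} improves on~\cite{BF} even
for extremals: in the bound on $d_1(u)$, the power of $|C_0|$ is $1/(2n^2)$
in~\cite{CF} and $1/n$ in~\cite{BF}, while the optimal power is
$\min\{1,1+\frac1n-\frac1p\}$. Barchiesi, Capriani, Fusco, and
Pisante~\cite{BCFP} obtained stability estimates for log-concave $u$, whereas
\eqref{eq:criterion} is a condition on $u^\star$ alone. In contrast
with~\cite{BF}, our constants are not explicit. We do not consider general
convex integrands, nor functions that change sign.

\section{Outline of the proof}

Following Ferone and Volpicelli~\cite{FV} and~\cite{BF}, we label the level
sets of $u$ by their volume radius. This gives an increasing family of sets
$E_r=\{R<r\}$ with $|E_r|=\omega_nr^n$. The deficit is the integral of
$|\nabla u^\star|^p$ against a density $D(r)$. As in~\cite{CEFT}, it accounts
both for the isoperimetric deficit of $E_r$ and for the oscillation of
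$|\nabla u|$ along the boundary. By the strong isoperimetric inequality of
Fusco and Julin~\cite{FJ}, $E_r$ then moves like an expanding ball, up to an
error of order $\sqrt{D(r)}$.

To exploit this without loss, we differentiate the distance of $E_r$ from a
ball with respect to $r$. The idea of bounding such a derivative by the
Fusco-Julin inequality is due to Guerra, Machado, and Ramos~\cite{GMR}. They
applied it to the Fraenkel asymmetry of the level sets of the torsion
function, in a new proof of the sharp quantitative Faber-Krahn inequality;
see also~\cite{GNR}. Lemma~\ref{lem:gronwall} is a version for arbitrary
Sobolev functions in which the center of the ball is held fixed. It provides
one center for each dyadic range of radii.

For extremals, one can align $u$ with $u^\star$ at the top~\cite{BF}. This
fails for positive deficit, because for $p<n$ a thin spike can be carried far
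away at small cost. We show that only level sets of measure
$O(\delta(u)/\sigma^p)$ can escape in this way. The displacement of the other
centers is split into two parts, one summed from the top and the other from
the bottom. This yields Theorem~\ref{main}.

Theorem~\ref{finite} requires more than the measure of symmetric differences.
Its core is Lemma~\ref{lem:height}, a Sobolev inequality for $|x|-R(x)$
outside a small exceptional set. The usual Sobolev inequality does not apply,
since the region $\{0<u<\esup u\}$, where the deficit gives information, may
be rough and arbitrarily thin. We combine instead the isoperimetric
inequality on spheres with an estimate in the radial direction, and conclude
by a truncation argument in the style of Maz'ya~\cite{Ma}.

These lemmas are proved in Section~\ref{sec:balls} and the theorems in
Section~\ref{sec:main}. Section~\ref{sec:sharp} contains the examples that
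show optimality. They are variants of the stacked cones described
in~\cite{BF}.

\section{Notation and preliminary results}
\label{sec:def}

We write $|A|$ for the Lebesgue measure of a subset of $\RR^n$ or $\RR$, and
$B_r(y)$ for the open ball. Set $e_y(x)=(x-y)/|x-y|$, and abbreviate
$B_r=B_r(0)$ and $e=e_0$. The symbols $\lesssim$ and $\approx$ hide constants
that depend on $n$ and $p$. In estimates for $L^q$- or $L^s$-norms they may
also depend on the exponent, except in the proof of Theorem~\ref{main}.
Note that
\begin{equation}\label{eq:twoballs}
|B_r(\xi)\sd B_r(\xi')|\approx r^{n-1}\min\{r,|\xi-\xi'|\}\,.
\end{equation}
With $\kappa>0$ as in Theorem~\ref{finite}, the Sobolev inequality gives
\begin{equation}\label{eq:sobolev}
\|w\|_q\lesssim|\{w\ne0\}|^\kappa\,\|\nabla w\|_p\,.
\end{equation}

Let $E$ be a set of finite measure and finite perimeter, with reduced
boundary $\partial^*E$ and outer normal $\nu$ (see~\cite{AFP}). The relative
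isoperimetric inequalities for a ball $B$ read
\begin{equation}\label{eq:relative}
|E\setminus B|\lesssim\Per(E;\RR^n\setminus\overline B)^{n'}\,,\qquad
\min\{|B\cap E|,|B\setminus E|\}\lesssim\Per(E;B)^{n'}\,.
\end{equation}
The theorem of Fusco and Julin~\cite[Theorem 1.1]{FJ} states that if
$|E|=|B_1|$, then there is a point $y$ with
\begin{equation}\label{eq:FJ}
|E\sd B_1(y)|^2+\int_{\partial^*E}|\nu-e_y|^2\,d\HH^{n-1}
\lesssim\Per(E)-\Per(B_1)\,.
\end{equation}

From now on, $u\ne0$ is admissible, and we fix Borel representatives of all
functions. Write $u^\star(x)=U(|x|)$. The profile $U$ is locally absolutely
continuous on $(0,\infty)$. We set $g=-U'$ where the derivative exists, and
$g=0$ elsewhere. Let
\[
M=\esup u\,,\qquad J=(a,b)=\{r>0:0<U(r)<M\}\,.
\]
Define the {\em radius function} by $R=b$ on $\{u=0\}$, and by
\[
\omega_nR(x)^n=|\{u>u(x)\}|+|\{x':u(x')=u(x),\ x_1'<x_1\}|
\]
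elsewhere. The last term breaks ties on plateaus, as in~\cite{Ry}. Then
$u=U(R)$ almost everywhere, and the sets $E_r=\{R<r\}$ have measure
$\omega_nr^n$ for $r<b$. If $g(r)>0$, then $E_r=\{u>U(r)\}$ up to a null set.
We put
\[
\alpha_\xi(r)=r^{-n}\,|E_r\sd B_r(\xi)|\,.
\]
Since $|t-t'|^q\le|t^q-t'^q|$ for $t,t'\ge0$, Fubini's theorem gives
\begin{equation}\label{eq:layer}
\|u-u^\star(\cdot-\xi)\|_q^q\le\int_J|E_r\sd B_r(\xi)|\;qU^{q-1}g\,dr\,,
\end{equation}
with equality for $q=1$.

For an interval $I\subset J$, let $U_I(t)=\int_{I\cap(t,\infty)}g\,dr$. The
{\em slice} $u_I=U_I(R)$ arises from $u$ by truncating above and below and
subtracting a constant. It satisfies $u_I^\star(x)=U_I(|x|)$ and
$\nabla u_I=\chi_{\{R\in I\}}\nabla u$.

Disintegrate Lebesgue measure on $\{R\in J\}$ as $\int_J\mu_r\,dr$. For
almost every $r$, the measure $\mu_r$ is concentrated on $\{R=r\}$ and has
mass $\Per(B_r)$. If $\phi(r,x)$ is bounded and Lipschitz, then
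\begin{equation}\label{eq:transport}
r\mapsto\int_{E_r}\phi\,dx\quad\text{is locally Lipschitz, with derivative}\quad
\int\phi\,d\mu_r+\int_{E_r}\partial_r\phi\,dx\,.
\end{equation}
To see this, write the increment of $r\mapsto\chi_{\{R(x)<r\}}\phi(r,x)$ as a
jump plus an integral, and integrate over $x$.

Let $N=-\nabla u/g(R)$ where $g(R)>0$, and $N=0$ elsewhere. This field plays
the role of $\nabla R$. Since $U$ maps $\{g=0\}$ to a null set, $\nabla u$
vanishes almost everywhere on $\{g(R)=0\}$. Since $U$ is injective on
$\{g>0\}$, the coarea formula and the substitution $t=U(r)$ show that for
almost every $r$ with $g(r)>0$, the set $E_r$ has finite perimeter and
\begin{equation}\label{eq:coarea}
N\,\mu_r=\nu\,\HH^{n-1}|_{\partial^*E_r}\,.
\end{equation}
We call $r\in J$ {\em regular} if $g(r)>0$, the above properties of $\mu_r$
and $E_r$ hold, and
\[
D(r)=r^{1-n}\int\bigl(|N|^p-1\bigr)\,d\mu_r
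\]
is finite. Almost every $r$ with $g(r)>0$ is regular, and
\begin{equation}\label{eq:deficit}
\delta(u)=\int_{\{g>0\}}g^p\,D\,r^{n-1}\,dr\,.
\end{equation}

Let $H(t)=\min\{t,t^2\}$, and note that $H(t+t')\le4H(t)+4H(t')$. We have
$t^p-1-p(t-1)\gtrsim H(|t-1|)$ for $t\ge0$, and
$\int|N|\,d\mu_r=\Per(E_r)\ge\Per(B_r)$. Therefore
\begin{equation}\label{eq:D}
0\le\Per(E_r)-\Per(B_r)+\int H\bigl(\bigl||N|-1\bigr|\bigr)\,d\mu_r
\lesssim r^{n-1}D(r)\,.
\end{equation}
Set $\theta(r)=\min\{1,\sqrt{D(r)}\}$ if $r$ is regular, and $\theta(r)=1$
otherwise. Given $\sigma>0$, we split $J$ into
\[
G=\{r\text{ regular}:g(r)>\sigma\}\,,\qquad Z=J\setminus G\,.
\]
Up to a null set, $C_\sigma=\{x:|x|\in Z\}$. The rescaling
$u\mapsto u(\rho\,\cdot+\,\xi)/\rho$ preserves the values of $g$, $N$, $D$,
and $\alpha$ at corresponding points.

The function $\EE_\kappa$ enters through the following elementary estimate.

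\begin{lemma}\label{lem:sum}
Let $m\ge0$, $\eta>0$, and $\eps=m+\eta\le1$. Let $V_0,\dots,V_k$ satisfy
$\eps\le V_i\lesssim1$ and $V_{i+1}\ge2V_i$. Suppose that
$m_i,\eta_i,h_i\ge0$ satisfy
\[
\sum m_i\lesssim\eps\,,\qquad\sum\eta_i\lesssim\eta\,,\qquad
h_i\lesssim\sum_{j\ge i}V_j^{1/n}
\Bigl(\frac{m_j}{V_j}+\sqrt{\frac{\eta_j}{V_j}}\Bigr)\,.
\]
Then $\|(V_i^{1/s}h_i)\|_{\ell^s}\lesssim\EE_\kappa(m,\eta)$ for
$1\le s\le\infty$ and $\kappa=\frac1n+\frac1s$.
\end{lemma}

\begin{proof}
We have $V_i^{1/s}h_i\lesssim\sum_{j\ge i}2^{-(j-i)/s}(c_j+c_j')$, where
$c_j=m_jV_j^{\kappa-1}$ and $c_j'=\eta_j^{1/2}V_j^{\kappa-1/2}$. By Young's
inequality, this convolution maps $\ell^1$ to $\ell^s$, and also $\ell^s$ to
$\ell^s$ if $s<\infty$. Clearly
$\sum c_j\lesssim\eps^{\min\{\kappa,1\}}\lesssim\EE_\kappa(m,\eta)$.

If $\kappa\ne\frac12$, a geometric series gives
$\sum c_j'\lesssim\eta^{\min\{\kappa,1/2\}}$. If $\kappa=\frac12$ and
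$n\ge3$, then $2<s<\infty$ and
$\|c'\|_{\ell^s}\le\|c'\|_{\ell^2}\lesssim\eta^{1/2}$. If $\kappa=\frac12$
and $n=2$, then $\sum c_j'\lesssim((k+1)\eta)^{1/2}$, and
$k+1\lesssim\log(2+1/\eta)$.
\end{proof}

All lower bounds will come from sliding the level sets of $u^\star$ along a
line. Let $\mathbf i$ be the first coordinate vector.

\begin{lemma}[Sliding]\label{lem:slide}
Let $v$ be admissible and symmetric decreasing, let
$\vartheta:(0,\infty)\to[0,\frac12]$ be measurable, and let $\xi(r)$ be a
primitive of $\vartheta(r)\,\mathbf i$. Then $u(z+\xi(|z|))=v(z)$ defines an
admissible function with $u^\star=v$ and
\[
\delta(u)\lesssim\int|\nabla v|^p\,\vartheta(|z|)^2\,dz\,.
\]
\end{lemma}

\begin{proof}
The map $z\mapsto z+\xi(|z|)$ is a bi-Lipschitz bijection of $\RR^n$ that
takes $B_r$ to $B_r(\xi(r))$, so $u^\star=v$. Its Jacobian is
$j(z)=1+\vartheta(|z|)z_1/|z|$, and $|\nabla u|=|\nabla v|/j$ at
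corresponding points. Hence $\delta(u)=\int|\nabla v|^p(j^{1-p}-1)\,dz$.
Expand $j^{1-p}$ about $j=1$. The linear term is odd in $z$, and the
remainder is $O(\vartheta^2)$.
\end{proof}

\section{Properties of near-extremals}
\label{sec:balls}

We begin with the shape of a single level set.

\begin{lemma}\label{lem:shape}
For each regular $r$ there is a point $y=y(r)$ such that
\begin{gather}
\alpha_y(r)^2+r^{-n}\int_{E_r\sd B_r(y)}\zeta\,dx\lesssim D(r)\,,
\label{eq:shape1}\\
\int\bigl(H(|N-e_y|)+\zeta^2\bigr)\,d\mu_r\lesssim r^{n-1}D(r)\,,
\label{eq:shape2}\\
|E_r\setminus B_{2r}(y)|\lesssim\bigl(r^{n-1}D(r)\bigr)^{n'}\,,
\label{eq:shape3}
\end{gather}
where $\zeta(x)=\min\bigl\{1,\bigl||x-y|/r-1\bigr|\bigr\}$.
\end{lemma}

\begin{proof}
Scale to $r=1$, take $y$ from \eqref{eq:FJ}, and translate it to the origin.
Write $E=E_1$ and $\Delta=\Per(E)-\Per(B_1)\lesssim D$. Since
$\dv e=(n-1)/|x|$ and $|E|=|B_1|$, the divergence theorem gives, as
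in~\cite{FJ},
\[
\frac12\int_{\partial^*E}|\nu-e|^2\,d\HH^{n-1}
=\Delta+(n-1)\int_{E\sd B_1}\Bigl|\frac1{|x|}-1\Bigr|\,dx\,.
\]
The last integrand is at least $\zeta/2$, so \eqref{eq:shape1} follows from
\eqref{eq:FJ}.

The field $Y=(2-|x|)_+\,x$ satisfies $|Y|=1-\zeta^2$ and
$|\dv Y-(n-1)|\le(n+1)\zeta$. Consequently,
\begin{align*}
\int_{\partial^*E}\zeta^2\,d\HH^{n-1}
&\le\int_{\partial^*E}(1-Y\cdot\nu)\,d\HH^{n-1}\\
&=\Delta-\int(\chi_E-\chi_{B_1})\bigl(\dv Y-(n-1)\bigr)\,dx\lesssim D\,.
\end{align*}
With \eqref{eq:relative}, this proves \eqref{eq:shape3}. By
\eqref{eq:coarea}, we now know that
$\int(|\nu-e|^2+\zeta^2)|N|\,d\mu_1\lesssim D$. For \eqref{eq:shape2},
combine this with \eqref{eq:D} and the pointwise bounds
\[
|N-e|\le\bigl||N|-1\bigr|+\min\{1,|N|\}\,|\nu-e|\,,\qquad
\zeta^2\le2|N|\zeta^2+4H\bigl(\bigl||N|-1\bigr|\bigr)\,.\qedhere
\]
\end{proof}

If $r$ is not regular, we set $y(r)=0$. Then
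$\alpha_{y(r)}(r)\lesssim\theta(r)$ on all of $J$, and by \eqref{eq:twoballs},
\begin{equation}\label{eq:center}
\min\{1,|y(r)-\xi|/r\}\lesssim\alpha_\xi(r)+\theta(r)\qquad(\xi\in\RR^n)\,.
\end{equation}
The next lemma compares $\mu_r$ with the spherical sections of $E_r$.

\begin{lemma}\label{lem:flux}
Let $r\in(\frac14,4)$ be regular, with $|y(r)|\le r/10$. For almost every
$t\in(r/2,2r)$,
\begin{align*}
\HH^{n-1}(\partial B_t\cap E_r)+D(r)&\approx\mu_r(\{|x|>t\})+D(r)\,,\\
\HH^{n-1}(\partial B_t\setminus E_r)+D(r)&\approx\mu_r(\{|x|<t\})+D(r)\,.
\end{align*}
\end{lemma}

\begin{proof}
The bounded Lipschitz field $Y=x/\max\{|x|,r/2\}^n$ is divergence-free
outside $B_{r/2}$. The divergence theorem on $E_r\setminus B_t$ and on
$B_t\setminus E_r$ gives
\begin{align*}
t^{1-n}\HH^{n-1}(\partial B_t\cap E_r)&=\int_{|x|>t}Y\cdot N\,d\mu_r\,,\\
t^{1-n}\HH^{n-1}(\partial B_t\setminus E_r)
&=\int_{|x|<t}Y\cdot N\,d\mu_r+n(2/r)^n|B_{r/2}\setminus E_r|\,.
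\end{align*}
The last term is $O(D(r))$ by \eqref{eq:shape1}, because $\zeta\ge\frac14$ on
$B_{r/2}$. Let $\Sigma$ be the set where $|N-e_y|>\frac1{10}$ or
$\zeta>\frac14$. By \eqref{eq:shape2},
$\int_\Sigma(1+|N|)\,d\mu_r\lesssim D(r)$. Outside $\Sigma$, we have
$|x|\approx1$ and
$x\cdot N\ge\frac{3r}4\cdot\frac9{10}-\frac r{10}\cdot\frac{11}{10}>\frac r2$,
so that $Y\cdot N\approx1$.
\end{proof}

We now let the radius vary; compare~\cite{GMR}.

\begin{lemma}\label{lem:gronwall}
If $r,\rho\in J$ and $r\le4\rho$, then for every $\xi\in\RR^n$,
\[
r\,\alpha_\xi(r)\lesssim\rho\,\alpha_\xi(\rho)+\Bigl|\int_\rho^r\theta\,dt\Bigr|\,.
\]
\end{lemma}

\begin{proof}
We may take $\xi=0$. Let $\psi$ be a smooth nonincreasing function that
equals $1$ near $0$ and vanishes on $[1,\infty)$. The function
$\phi(r,x)=r^{-n}\psi(|x|/r)$ satisfies $\partial_r\phi=-r^{-1}\dv(\phi x)$
and $\int|\dv(\phi x)|\,dx\le2n\omega_n$. By \eqref{eq:transport}, the
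derivative of $\Phi(r)=\int_{E_r}\phi\,dx$ is $O(1/r)$, uniformly in $\psi$.
Where $\theta(r)<1$, we use \eqref{eq:coarea} to write it as
\[
\Phi'(r)=\int\phi\,\Bigl(1-N\cdot\frac xr\Bigr)\,d\mu_r\,.
\]
Since $e_y\cdot x=|x-y|+e_y\cdot y$, we have for $|x|\le r$ and $y=y(r)$
\[
\Bigl|1-N\cdot\frac xr\Bigr|\le|N-e_y|+2\zeta+2\min\{1,|y|/r\}\,.
\]
By \eqref{eq:shape2}, Schwarz' inequality, and \eqref{eq:center}, it follows
that $r|\Phi'|\lesssim\theta+\alpha_0$ almost everywhere on $J$. As $\psi$
increases to $\chi_{[0,1)}$, the function $\Phi$ tends to
$\omega_n-\alpha_0/2$. Hence
\[
|\alpha_0(r)-\alpha_0(\rho)|\lesssim
\Bigl|\int_\rho^r(\theta+\alpha_0)\,\frac{dt}t\Bigr|\,,
\]
and Gronwall's lemma proves the claim for $\rho/4\le r\le4\rho$.

If $r<\rho/4$, divide $[r,\rho]$ into consecutive closed intervals
$I_0\ni\rho,\dots,I_k\ni r$ whose endpoints have ratios between $2$ and $4$.
Choose $\rho_j\in I_j$ where $\theta$ does not exceed its mean over $I_j$,
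and set $\xi_j=y(\rho_j)$. By the first part,
$t\alpha_{\xi_j}(t)\lesssim\int_{I_j}\theta$ for $t\in I_j$. Applying
\eqref{eq:twoballs} at the endpoints, we obtain
\[
\min\{r,|\xi-\xi_0|\}\lesssim\rho\alpha_\xi(\rho)+\int_{I_0}\theta\,,\qquad
\min\{r,|\xi_j-\xi_{j+1}|\}\lesssim\int_{I_j\cup I_{j+1}}\theta\,.
\]
Add these inequalities, and use that
$r\alpha_\xi(r)\lesssim r\alpha_{\xi_k}(r)+\min\{r,|\xi-\xi_k|\}$.
\end{proof}

The remaining two lemmas are needed only for Theorem~\ref{finite}. They
concern an open interval $I\subset J\cap(\frac14,4)$ and numbers $m\ge0$,
$\eta>0$ such that
\begin{equation}\label{eq:local}
1\in G\cap I\,,\qquad y(1)=0\,,\qquad|Z\cap I|\le m\,,\qquad
D(1)+\int_{G\cap I}D\,dr\le\eta\,.
\end{equation}
We assume that $\eps=m+\eta$ is smaller than a suitable constant depending on
$n$ and $p$. The interval may be arbitrarily short.

By Lemma~\ref{lem:gronwall}, $\alpha_0\lesssim\beta:=m+\sqrt\eta$ on $I$.
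Call $r\in I$ {\em good} if $r\in G$ and $D(r)\le c$, and {\em bad}
otherwise. By \eqref{eq:center}, we can fix the constant $c\in(0,1)$ so that,
for small $\eps$,
\begin{equation}\label{eq:good}
|y(r)|\lesssim\beta+\sqrt{D(r)}\quad\text{and}\quad|y(r)|\le\tfrac1{100}
\qquad\text{for good }r\,.
\end{equation}
The radius $1$ is good, and the bad radii have measure $O(\eps)$. Let
$\lambda$ be Lebesgue measure on $I$ plus a unit mass at $1$, and define
\[
\pi=\int\mu_r\,d\lambda(r)\,.
\]
Thus $\pi$ is the sum of $\mu_1$ and Lebesgue measure on $\{R\in I\}$, and
its mass is comparable to $1$.

\begin{lemma}\label{lem:height}
Under the assumptions \eqref{eq:local}, there is a set $A$ with
$\pi(A)\lesssim\eps$ such that
\[
\bigl\||x|-R\bigr\|_{L^s(\RR^n\setminus A,\,\pi)}
\lesssim\EE_{\frac1n+\frac1s}(m,\eta)\qquad(1\le s\le\infty)\,.
\]
\end{lemma}

\begin{proof}
We remove the bad radii by setting
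\[
\Lambda(r)=1+\int_1^r\chi_{\{\text{good}\}}\,dt\,,\qquad
f(x)=|x|-\Lambda(R(x))\,.
\]
Then $|\Lambda(r)-r|\lesssim\eps$, and we may assume that this difference is
at most $\frac1{100}$. Let $\Gamma=|N-e|$ where $R$ is good, and $\Gamma=1$
where $R$ is bad.

\smallskip
{\em Step 1. There are functions $\Gamma_1,\Gamma_2\ge0$ with}
\begin{equation}\label{eq:Gamma}
\Gamma\le\Gamma_1+\Gamma_2\,,\qquad\int\Gamma_1\,d\pi\lesssim\eps\,,\qquad
\int\Gamma_2^2\,d\pi\lesssim\eta\,.
\end{equation}
For good $r$ and $y=y(r)$, we have $|e-e_y|\lesssim|y|+\zeta$. By
\eqref{eq:shape2} and \eqref{eq:good}, there is a constant $K$ such that
$\Gamma'=(\Gamma-K\beta)_+$ satisfies $\int H(\Gamma')\,d\mu_r\lesssim D(r)$.
Where $R$ is good, take $\Gamma_1=Km+\Gamma'\chi_{\{\Gamma'>1\}}$ and
$\Gamma_2=K\sqrt\eta+\Gamma'\chi_{\{\Gamma'\le1\}}$. Where $R$ is bad, take
$\Gamma_1=1$ and $\Gamma_2=0$.

\smallskip
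{\em Step 2. There is a number $h_*\approx\sqrt\eta$ such that for
$h_*\le h<h'$,}
\begin{equation}\label{eq:iso}
\pi(\{|f|\ge h'\})\lesssim X^{n'}+\eps\,,\qquad\text{where}\quad
X=\frac1{h'-h}\int_{\{h<|f|<h'\}}\Gamma\,d\pi\,.
\end{equation}
The bad radii contribute $O(\eps)$ to the left hand side. If $h'>\frac1{20}$,
so do the good radii, by \eqref{eq:shape2} and \eqref{eq:good}. We may thus
assume that $h'\le\frac1{20}$, and also that $X$ is small. Define $X_r$ like
$X$, with $\mu_r$ in place of $\pi$, so that $X=\int X_r\,d\lambda$.

We treat the two signs of $f$ separately. For $t\in(h,h')$, consider the
subset of the unit sphere given by
\[
\{\omega:(\Lambda(r)+t)\,\omega\in E_r\}\qquad\text{or}\qquad
\{\omega:(\Lambda(r)-t)\,\omega\notin E_r\}\,,
\]
according to the sign. Let $S(r,t)$ be its area and $P(r,t)$ its perimeter in
the sphere, and let $\bar S(r)$ and $\bar P(r)$ be their means over
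$t\in(h,h')$. The isoperimetric inequality on the sphere implies that
\begin{equation}\label{eq:sphere}
S\lesssim S^{1/(n-1)}P\qquad\text{if }S\le n\omega_n/2\,;
\end{equation}
for $n=2$ this holds because $P\ge2$ unless $S=0$.

Let $r$ be good. By Lemma~\ref{lem:flux}, for almost every $t$,
\begin{equation}\label{eq:S}
S(r,t)+D(r)\approx\mu_r(\{\pm f>t\})+D(r)\,.
\end{equation}
By the slicing formula~\cite[\S28]{Si}, the perimeters of the spherical
sections of $E_r$, integrated over a range of radii, equal the integral of
$|\nu-(\nu\cdot e)e|$ over the part of $\partial^*E_r$ in that annulus. Since
$|N-(N\cdot e)e|\le\Gamma$, it follows from \eqref{eq:coarea} that
\begin{equation}\label{eq:P}
\bar P(r)\lesssim X_r\,.
\end{equation}

Next we let $r$ vary. For $\psi\in C_c^1((h,h'))$ with $0\le\psi\le1$, put
\[
\phi(r,x)=\psi\bigl(\pm(|x|-\Lambda(r))\bigr)\,|x|^{1-n}\,.
\]
Then $\partial_r\phi=-\Lambda'(r)\dv(\phi e)$. By \eqref{eq:transport} and
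\eqref{eq:coarea}, for almost every $r\in I$, good or bad,
\[
\Bigl|\frac d{dr}\int\psi(t)S(r,t)\,dt\Bigr|
=\Bigl|\int\phi\,\bigl(1-\Lambda'(r)N\cdot e\bigr)\,d\mu_r\Bigr|
\lesssim(h'-h)X_r\,.
\]
Integrating in $r$ and letting $\psi$ increase to $1$, we find that
$|\bar S(r)-\bar S(1)|\lesssim X$ on $I$.

At $r=1$, we have $S(1,t)\lesssim\eta/t^2$ by \eqref{eq:S} and
\eqref{eq:shape2}. If $h_*$ is a large multiple of $\sqrt\eta$, then
\eqref{eq:sphere} applies and gives
$\bar S(1)\lesssim\bar P(1)\lesssim X_1\le X$. Therefore
$\bar S(r)\lesssim X$ for all $r\in I$.

For each good $r$, Chebyshev's inequality provides a value of $t$ where
\eqref{eq:S} holds, $S(r,t)\le3\bar S(r)$, and $P(r,t)\le3\bar P(r)$. Since
$X$ is small, \eqref{eq:sphere}--\eqref{eq:P} yield
\[
\mu_r(\{\pm f\ge h'\})\lesssim X^{1/(n-1)}X_r+D(r)\,.
\]
Integration against $\lambda$ proves \eqref{eq:iso}.

\smallskip
{\em Step 3. Truncation.} Let $F=(|f|-h_*)_+$. With a large constant $K'$,
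set
\[
V_i=2^iK'\eps\,,\qquad h_i=\inf\{h\ge0:\pi(\{F>h\})\le V_i\}\qquad(i\ge0)\,.
\]
The sequence $h_i$ is nonincreasing, and vanishes once $V_i$ exceeds the mass
of $\pi$. The sets $A_i=\{h_{i+1}<F<h_i\}$ are disjoint, and
$\pi(A_i)\le2V_i$. Put $m_i=\int_{A_i}\Gamma_1\,d\pi$ and
$\eta_i=\int_{A_i}\Gamma_2^2\,d\pi$. If $h_i>h_{i+1}$, then
$\pi(\{F\ge h_i\})\ge V_i$, and the term $\eps$ in \eqref{eq:iso} can be
absorbed. Hence
\[
h_i-h_{i+1}\lesssim V_i^{-1/n'}\int_{A_i}\Gamma\,d\pi
\lesssim V_i^{1/n}\Bigl(\frac{m_i}{V_i}+\sqrt{\frac{\eta_i}{V_i}}\Bigr)\,.
\]
The set $A=\{F>h_0\}$ has $\pi(A)\le V_0$. The $L^s$-norm of $F$ on its
complement is at most $\|(V_{i+1}^{1/s}h_i)\|_{\ell^s}$, which is bounded as
claimed by \eqref{eq:Gamma} and Lemma~\ref{lem:sum}. Finally,
$\bigl||x|-R\bigr|\le F+O(\beta)$, and $\beta\lesssim\EE_\kappa(m,\eta)$ for
every $\kappa$.
\end{proof}

\begin{lemma}\label{lem:slice}
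Assume \eqref{eq:local}, and let $q$ and $\kappa$ be as in
Theorem~\ref{finite}. Then $u_I-u_I^\star=w+\tilde w$, where
\[
\|w\|_q\lesssim\EE_\kappa(m,\eta)\,\|\nabla u_I^\star\|_p\,,\qquad
|\{\tilde w\ne0\}|\lesssim\eps\,,\qquad
|\nabla\tilde w|\le|\nabla u_I|+\varphi\,.
\]
Here $\|\varphi\|_p\lesssim\|\nabla u_I^\star\|_p$, and both $w$ and
$\varphi$ vanish outside $\{\frac18\le|x|\le5\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:height} with $s=\infty$, there is a number
$\ell\approx\EE_{1/n}(m,\eta)$ with $\eps^{1/n}\le\ell\le\frac1{16}$ such that
\begin{equation}\label{eq:far}
\pi\bigl(\bigl\{\bigl||x|-R\bigr|>\ell\bigr\}\bigr)\lesssim\eps\,.
\end{equation}
Let $u^\pm(x)=U_I(|x|\mp2\ell)$, and define
\[
\tilde w=(u_I-u^+)_+-(u^--u_I)_+\,,\qquad
\varphi=|\nabla u^+|+|\nabla u^-|\,.
\]
Then $w(x)=U_I(\hat R(x))-U_I(|x|)$, where $\hat R(x)$ is the point of
$[|x|-2\ell,|x|+2\ell]$ nearest to $R(x)$. Only the bounds on
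$|\{\tilde w\ne0\}|$ and $\|w\|_q$ require proof.

Write $I=(r_1,r_2)$. Up to a null set, $\{\tilde w\ne0\}$ is contained in the
union of
\[
\bigl\{R\in I,\ \bigl||x|-R\bigr|>2\ell\bigr\}\,,\quad
\{R\le r_1,\ |x|>r_1+2\ell\}\,,\quad
\{R\ge r_2,\ |x|<r_2-2\ell\}\,.
\]
The first set has measure $O(\eps)$ by \eqref{eq:far}. For the others, let
$T(r)$ be the perimeter of $E_r$ in $\{||x|-r|>\ell\}$. Since
$|N|\le2+2H(|N-e_y|)$, it follows from \eqref{eq:coarea}, \eqref{eq:shape2},
and \eqref{eq:far} that $\int_{\{\text{good}\}}T\,d\lambda\lesssim\eps$.

The good radii within distance $\ell$ of a given endpoint of $I$ have
$\lambda$-measure at least $\ell/2$. Indeed, the bad radii have measure
$O(\eps)\le\ell/2$, and if $|I|<\ell$ we can use the mass at $1$. So there
are good radii $\rho\le r_1+\ell$ and $\rho'\ge r_2-\ell$ at which
$T\lesssim\eps/\ell\le\eps^{1/n'}$. The second set lies in
$E_\rho\setminus B_{\rho+\ell}$. The third lies in
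$B_{\rho'-\ell}\setminus E_{\rho'}$, which fills less than half of the ball
because $\alpha_0\lesssim\beta$. By \eqref{eq:relative}, both have measure
$O(\eps)$.

To estimate $w$, suppose first that $q\le p$, and let
$\frac1s=\frac1q-\frac1p$. Let $g^\sharp$ be the uncentered Hardy-Littlewood
maximal function of $g\chi_I$ on $\RR$, so that
$\|g^\sharp\|_p\lesssim\|\nabla u_I^\star\|_p$. We differentiate
$|U_I(r)-U_I(|x|)|^q$ with respect to $r$, use that
$|U_I(r)-U_I(|x|)|\le g^\sharp(r)\,||x|-r|$, and integrate from $|x|$ to
$\hat R(x)$. For $r\in I$ strictly between these two values,
$x\in E_r\sd B_r$. Integration over $x$ gives
\[
\|w\|_q^q\le q\int_I(g^\sharp)^q\,Q\,dr\,,\qquad
Q(r)=\int_{(E_r\sd B_r)\cap\{||x|-r|<2\ell\}}\bigl||x|-r\bigr|^{q-1}dx\,.
\]
We always have $Q\lesssim\ell^q$. For good $r$, Lemma~\ref{lem:flux} shows
that
\[
Q(r)\lesssim\int\min\bigl\{\bigl||x|-r\bigr|,2\ell\bigr\}^q\,d\mu_r+\ell^qD(r)\,.
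\]
Since $s\ge q$, Jensen's inequality and Lemma~\ref{lem:height} imply that
\[
\|Q^{1/q}\|_{L^s(I)}\lesssim\EE_\kappa(m,\eta)+\ell\eps^{1/s}\,.
\]
Moreover, $\ell\eps^{1/s}\le\ell^{n\kappa}\lesssim\EE_\kappa(m,\eta)$. The
bound on $\|w\|_q$ follows from H\"older's inequality.

If $q>p$, set $t=\frac1p-\frac1q$. We interpolate between the bound
$\|w\|_p\lesssim\ell\,\|\nabla u_I^\star\|_p$ that was just proved and
$\|w\|_\infty\lesssim\ell^{1-1/p}\|\nabla u_I^\star\|_p$, which comes from
the H\"older continuity of $U_I$. The result is
$\|w\|_q\lesssim\ell^{1-t}\|\nabla u_I^\star\|_p$. Since
$\ell^n\lesssim\eps\log(2+1/\eps)$ and $(1-t)/n>\frac1n-t=\kappa$, we have
$\ell^{1-t}\lesssim\eps^\kappa\lesssim\EE_\kappa(m,\eta)$.
\end{proof}

\section{Proof of the main results}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to prove \eqref{eq:main} with $B_\ell$ in place of $B$, for every
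$\ell>0$ such that $\omega_n\ell^n\ge\delta(u)/\sigma^p$. By
\eqref{eq:deficit},
\begin{equation}\label{eq:budget}
\int_G(g/\sigma)^p\,D\,r^{n-1}\,dr\le\omega_n\ell^n\,.
\end{equation}
Set $z(r)=|Z\cap(0,r)|$ and $r_j=2^j\max\{a,L\ell\}$, where $L\ge1$ is a
large constant. If $r_0=a$, let $a'$ be the smaller of $2a$ and the first
radius where $U=M/2$. Otherwise let $a'=a$, so that $z(a')=0$. Given
$t\in(0,1]$, we will find a point $\xi$ such that
\begin{equation}\label{eq:levelwise}
|E_r\sd B_r(\xi)|\lesssim r^{n-1}z(r)+a^{n-1}z(a')+t\,r^n
+t^{-1}\min\{r,\ell\}^n\qquad(r\in J)\,.
\end{equation}

Consider the intervals $I_j=(r_j,r_{j+1})$ with $j\ge0$ and $r_{j+1}\le b$.
If $r_0=a$, we use $I_0=(a,a')$ instead, whether or not $r_1\le b$. Call the
index of such an interval {\em steep} if $|Z\cap I_j|<r_j/4$. In that case,
\[
\int_{G\cap I_j}(g/\sigma)^p\,dr\ge r_j/4\,.
\]
This is clear if $|I_j|=r_j$. Otherwise $j=0$, and $U$ drops by
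$M/2\ge\sigma a/2$ across $I_0$, of which at most $\sigma a/4$ occurs on $Z$.

By \eqref{eq:budget}, for each steep $j$ there is a radius
$\rho_j\in G\cap I_j$ with $D(\rho_j)\lesssim(\ell/r_j)^n$. Put
$\xi_j=y(\rho_j)$. Since $\theta\le\chi_Z+t+t^{-1}D\chi_G$, it follows from
Lemma~\ref{lem:gronwall} and \eqref{eq:budget} that
\begin{equation}\label{eq:dyadic}
r\alpha_{\xi_j}(r)\lesssim|z(r)-z(\rho_j)|+tr_j+t^{-1}\ell^nr_j^{1-n}
\qquad(r\in J\cap[r_j,r_{j+2}])\,.
\end{equation}

Let $i<j$ be consecutive steep indices. We claim that
\begin{equation}\label{eq:step}
|\xi_j-\xi_i|\lesssim z(\rho_j)-z(\rho_i)+tr_j+t^{-1}\ell^nr_j^{1-n}\,.
\end{equation}
By \eqref{eq:shape3},
$|E_{\rho_j}\setminus B_{2\rho_j}(\xi_j)|\lesssim(\ell^n/r_j)^{n'}\le\ell^n$.
By \eqref{eq:shape1}, the subset $E_{\rho_i}\cap B_{\rho_i}(\xi_i)$ of
$E_{\rho_j}$ has measure at least $\omega_n(L\ell)^n/2$ if $L$ is large. We
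fix $L=L(n,p)$ so large that this subset must meet $B_{2\rho_j}(\xi_j)$. Then
$|\xi_j-\xi_i|\le3\rho_j$. If $j>i+1$, this proves \eqref{eq:step}, because
$j-1$ is not steep and so $z(\rho_j)-z(\rho_i)\ge r_j/8$. If $j=i+1$, apply
\eqref{eq:dyadic} for both indices at $r=\rho_j$, and use
\eqref{eq:twoballs}.

By \eqref{eq:step}, we can split $\xi_j-\xi_i=\xi_j'+\xi_j''$, where
\[
|\xi_j'|\lesssim z(\rho_j)-z(\rho_i)+tr_j\,,\qquad
|\xi_j''|\lesssim t^{-1}\ell^nr_j^{1-n}\,.
\]
Let $j_0$ be the first steep index, and define
$\xi=\xi_{j_0}+\sum_{k>j_0}\xi_k''$. (Sums run over steep indices. If there
are none, any $\xi$ will do.) For each steep $j$,
\begin{equation}\label{eq:xi}
|\xi_j-\xi|\le\sum_{j_0<k\le j}|\xi_k'|+\sum_{k>j}|\xi_k''|
\lesssim z(\rho_j)+tr_j+t^{-1}\ell^nr_j^{1-n}\,.
\end{equation}

We now verify \eqref{eq:levelwise}. Suppose that $r_{j+1}\le r<r_{j+2}$ for
some $j\ge0$. If $j$ is steep, combine \eqref{eq:dyadic}, \eqref{eq:xi}, and
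\eqref{eq:twoballs}, noting that $z(\rho_j)\le z(r)$. If not, then
$z(r)\ge r/16$, and the trivial bound $|E_r\sd B_r(\xi)|\le2\omega_nr^n$
suffices. If $r<r_1$ and $r_0=a$, the same argument applies with $j=0$, using
$z(\rho_0)\le z(a')$ in the first case and $z(a')\ge a/4$ in the second. If
$r<r_1$ and $r_0>a$, then $r\lesssim\ell$, and the trivial bound suffices
again.

Insert \eqref{eq:levelwise} into \eqref{eq:layer}. The measure
$qU^{q-1}g\,dr$ has mass $M^q$, and
\[
\int_J|A\cap B_r|\;qU^{q-1}g\,dr=\|u^\star\chi_A\|_q^q
\]
for every measurable set $A$. For the first term, we use that
$\omega_nz(r)^n\le|C_\sigma\cap B_r|$ and apply H\"older's inequality, as
in~\cite{BF}. If the second term is present, then $U\ge M/2$ on $(a,a')$, and
so
\[
M^qa^{n-1}z(a')\lesssim2^q\|u^\star\chi_{C_\sigma}\|_q^q
\le2^q\|u\|_q^{q/n'}\|u^\star\chi_{C_\sigma}\|_q^{q/n}\,.
\]
Altogether,
\[
d_q(u)^q\lesssim2^q\|u\|_q^{q/n'}\|u^\star\chi_{C_\sigma}\|_q^{q/n}
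+t\,\|u\|_q^q+t^{-1}\|u^\star\chi_{B_\ell}\|_q^q\,.
\]
Choose $t=(\|u^\star\chi_{B_\ell}\|_q/\|u\|_q)^{q/2}$ and take the $q$-th
root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $m=|C_\sigma|$, let $\eta>\delta(u)/\sigma^p$ be arbitrary, and write
$\eps=m+\eta$ and $\EE=\EE_\kappa(m,\eta)$. Since $d_q(u)\lesssim1$ by
\eqref{eq:sobolev}, we may assume that $\eps$ is small. Then
$\|\nabla u\|_p\lesssim1$ and $\eps^\kappa\lesssim\EE$. Note that
$b=\omega_n^{-1/n}$. For $q\le p$, define $s$ by $\frac1s=\frac1q-\frac1p$.

Let $r_*=\max\{a,L\eps^{1/n}\}$, where $L$ is a large constant and $\eps$ is
so small that $L\eps^{1/n}<b/2$. Let $k\ge0$ be the least integer with
$2^{-k}b<4r_*$, and divide $(r_*,b)$ into
\[
I_j=(2^{-j-1}b,2^{-j}b)\quad(0\le j<k)\,,\qquad I_k=(r_*,2^{-k}b)\,.
\]
If $r_*\le b/2$, then $|I_j|\approx2^{-j}$, and $G$ fills at least half of
each $I_j$ when $L$ is large. We choose $\rho_j\in G\cap I_j$ where $D$ does
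not exceed its mean over $G\cap I_j$. If $r_*>b/2$, then $k=0$ and $I_0=J$.
In that case we use that $\int_{C_\sigma}|\nabla u^\star|^p\le m\le\frac12$.
By \eqref{eq:normal} and \eqref{eq:deficit}, there is a radius $\rho_0\in G$
with $D(\rho_0)\lesssim\delta(u)\le\eta$. In both cases, the numbers
\[
m_j=\rho_j^{n-1}|Z\cap I_j|\,,\qquad
\eta_j=\rho_j^nD(\rho_j)+\rho_j^{n-1}\int_{G\cap I_j}D\,dr+2^{-j}\eta
\]
satisfy $\sum m_j\lesssim m$ and $\sum\eta_j\lesssim\eta$.

Set $\xi_j=y(\rho_j)$ and $u_j=u_{I_j}$. After translating by $\xi_j$ and
rescaling by $\rho_j$, the assumptions \eqref{eq:local} hold with the
parameters $m_j/\rho_j^n$ and $\eta_j/\rho_j^n$, which are $O(L^{-n})$.
Lemma~\ref{lem:slice} gives a decomposition
$u_j-u_j^\star(\cdot-\xi_j)=w_j+\tilde w_j$ with
$|\{\tilde w_j\ne0\}|\lesssim m_j+\eta_j$ and
\[
\|w_j\|_q\lesssim c_j\,\|\nabla u_j^\star\|_p\,,\qquad
c_j=\rho_j^{n\kappa}\,\EE_\kappa(m_j/\rho_j^n,\eta_j/\rho_j^n)\,.
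\]
Lemma~\ref{lem:gronwall} and \eqref{eq:twoballs}, applied at the common
endpoint of $I_j$ and $I_{j+1}$, show that
\begin{equation}\label{eq:drift}
|\xi_j-\xi_{j+1}|\lesssim\beta_j+\beta_{j+1}\,,\qquad
\beta_j=\rho_j\Bigl(\frac{m_j}{\rho_j^n}+\sqrt{\frac{\eta_j}{\rho_j^n}}\Bigr)
\lesssim L^{-n/2}\rho_j\,.
\end{equation}
Thus, for large $L$ and each $t\in[0,1]$, we have $|x-t\xi_k|\approx2^{-j}$
on the annulus
\begin{equation}\label{eq:annuli}
\{x:\rho_j/8\le|x-t\xi_j|\le5\rho_j\}\,.
\end{equation}
In particular, these annuli have bounded overlap. We now fix $L$.

The slice of $u$ that belongs to $(a,r_*)$, if any, has $L^q$-norm
$O(\eps^\kappa)$ by \eqref{eq:sobolev}, and so does its rearrangement. Hence,
for every $\xi$,
\begin{equation}\label{eq:three}
d_q(u)\lesssim\eps^\kappa+\Bigl\|\sum\tilde w_j\Bigr\|_q
+\Bigl\|\sum w_j\Bigr\|_q
+\Bigl\|\sum\bigl(u_j^\star(\cdot-\xi_j)-u_j^\star(\cdot-\xi)\bigr)\Bigr\|_q\,.
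\end{equation}

The first sum vanishes outside a set of measure $O(\eps)$. Its gradient is
bounded in $L^p$, because $\sum|\nabla u_j|\le|\nabla u|$ and the annuli have
bounded overlap. By \eqref{eq:sobolev}, its norm is $O(\eps^\kappa)$.

By bounded overlap, the norm of the second sum is at most a multiple of the
$\ell^q$-norm of $c_j\|\nabla u_j^\star\|_p$. Recall that
$\sum\|\nabla u_j^\star\|_p^p\le1$. If $q\ge p$, it is enough to observe that
$c_j\lesssim\EE$. If $q<p$, we use H\"older's inequality and
\[
c_j\lesssim m_j^{\min\{\kappa,1\}}
+\eta_j^{\min\{\kappa,1/2\}}\rho_j^{n(\kappa-1/2)_+}\,.
\]
Since $s\min\{\kappa,1\}\ge1$, and since the last factor decays geometrically
when $\kappa>\frac12$, we obtain $\|c\|_{\ell^s}\lesssim\EE$.

For the third sum, suppose first that $q\le p$. We take $\xi=\xi_0$, which we
may assume to be the origin. The sum then equals
$-\int_0^1\sum\xi_j\cdot\nabla u_j^\star(\cdot-t\xi_j)\,dt$, and the terms
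are supported in the annuli \eqref{eq:annuli}. By H\"older's inequality, its
norm is at most a multiple of
\[
\bigl\|\bigl(|\xi_j|\,\|\nabla u_j^\star\|_q\bigr)\bigr\|_{\ell^q}
\lesssim\bigl\|\bigl(2^{-jn/s}|\xi_j|\bigr)\bigr\|_{\ell^s}\,.
\]
Since $|\xi_j|\lesssim\sum_{i\le j}\beta_i$, this is $O(\EE)$ by
Lemma~\ref{lem:sum}, applied to the numbers $2^{-jn}$ in increasing order.

If $q>p$, we take $\xi=\xi_k$ and set $t=\frac1p-\frac1q$. Since
$\rho_j^n\ge\eps$, we have $\beta_j\lesssim\eps^{1/n}$, and hence
$|\xi_j-\xi|\lesssim(k-j)\,\eps^{1/n}$. A translation by $h$ changes
$u_j^\star$ by at most $|h|$ in $L^p$, and by
$O(|h|^{1-1/p}\rho_j^{-(n-1)/p})$ in $L^\infty$. We interpolate, and use that
$\rho_j\gtrsim2^{k-j}\eps^{1/n}$. The norm of the third sum is then at most a
multiple of
\[
\sum_j|\xi_j-\xi|^{1-t}\rho_j^{-(n-1)t}
\lesssim\eps^{\frac1n-t}\sum_j(k-j)\,2^{-(k-j)(n-1)t}\lesssim\eps^\kappa\,.
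\]
So all terms in \eqref{eq:three} are $O(\EE)$. Let $\eta$ decrease to
$\delta(u)/\sigma^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profile}]
In this proof, constants may depend on $v$. Denote the integral on the right
hand side of \eqref{eq:profile} by $\Omega(\vartheta)$. Note that $r_0\in J$,
and that $g$ has positive integral on both sides of every point of $J$.

Let $u^\star=v$ and $\delta(u)\le t$. Fix a compact interval $I\subset J$
with $r_0$ in its interior, choose $\rho\in I$ where $\theta$ does not exceed
its mean over $I$, and set $\xi=y(\rho)$. A bounded number of applications of
Lemma~\ref{lem:gronwall}, together with $\alpha_\xi\le2\omega_n$, gives
\[
r\alpha_\xi(r)\lesssim\int_I\theta
+\min\Bigl\{r,\Bigl|\int_{r_0}^r\theta\Bigr|\Bigr\}\qquad(r\in J)\,.
\]
By \eqref{eq:layer}, $d_1(u)\lesssim\int_I\theta+\Omega(\theta)$. The
contributions to $\Omega(\theta)$ from the radii on the two sides of $I$ show
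that $\int_I\theta\lesssim\Omega(\theta)$. By \eqref{eq:deficit}, $c\theta$
competes in \eqref{eq:profile} for some constant $c\in(0,1]$, and
$\Omega(c\theta)\ge c\,\Omega(\theta)$. This proves the upper bound.

Conversely, let $\vartheta$ compete in \eqref{eq:profile}. Apply
Lemma~\ref{lem:slide} with $\xi(r)=c\,\mathbf i\int_{r_0}^r\vartheta$, where
the constant $c\le\frac12$ is so small that $\delta(u)\le t$. By
\eqref{eq:layer} and \eqref{eq:twoballs}, for every point $x_0$,
\[
\|u-v(\cdot-x_0)\|_1\approx\int_Jg\,r^{n-1}\min\{r,|\xi(r)-x_0|\}\,dr\,.
\]
On one side of $r_0$ we have $\xi(r)\cdot x_0\le0$, and therefore
$|\xi(r)-x_0|\ge|x_0|$. Hence $\min\{b,|x_0|\}\lesssim\|u-v(\cdot-x_0)\|_1$.
The triangle inequality now yields
$\Omega(\vartheta)\lesssim\|u-v(\cdot-x_0)\|_1$, which completes the proof of
\eqref{eq:profile}.

By Fubini's theorem and monotone convergence,
$\eps^{-1}\Omega(\eps\vartheta)$ increases to $\int_JW\vartheta\,dr$ as
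$\eps\downarrow0$. So the two sides of \eqref{eq:profile} are $O(\sqrt t)$ if
and only if
\[
\int_JW\vartheta\,dr\lesssim\Bigl(\int_Jg^p\vartheta^2r^{n-1}\,dr\Bigr)^{1/2}
\]
for all bounded $\vartheta\ge0$. This follows from \eqref{eq:criterion} by
Schwarz' inequality. For the converse, take $\vartheta=W/(g^pr^{n-1}+\eps)$
and let $\eps\to0$.
\end{proof}

\section{Optimality of the exponents}
\label{sec:sharp}

Let $u$ be one of the functions from Lemma~\ref{lem:slide}. Suppose that
$\vartheta$ vanishes and $g$ is constant on each of two intervals
$I,I'\subset J$. Let $d$ be the integral of $\vartheta$ between them, and
assume that $|I|,|I'|\gtrsim d$. Then
\begin{equation}\label{eq:lower}
d_q(u)\gtrsim d\,\min\bigl\{\|\nabla u_I^\star\|_q,\|\nabla u_{I'}^\star\|_q\bigr\}\,.
\end{equation}
Indeed, the two slices are translates of $u_I^\star$ and $u_{I'}^\star$ whose
centers are at distance $d$. Any translation $\tau$ misses one of these
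centers, say the first, by at least $d/2$. Then
$|u_I-u_I^\star\circ\tau|\gtrsim gd$ on a fixed fraction of the annulus where
$\nabla u_I\ne0$. Since truncation is a contraction,
$|u-u^\star\circ\tau|\ge|u_I-u_I^\star\circ\tau|$.

In the examples below, $t>0$ is small, $0<\sigma\le\frac12$, and $J=(0,1)$.
We take $g=1$ and $\vartheta=0$ on $J$ wherever nothing else is specified.
The bounds on $\delta(u)$ come from Lemma~\ref{lem:slide}, and those on
$d_q(u)$ from \eqref{eq:lower}.

\begin{enumerate}
\item[(a)] Let $g=0$ and $\vartheta=\frac12$ on $(\frac12,\frac12+t)$. Then
$|C_\sigma|\approx t$, $\delta(u)=0$, and $d_q(u)\gtrsim t$.

\item[(b)] Let $g=2\sigma$ and $\vartheta=t$ on $(\frac13,\frac23)$. Then
$|C_\sigma|=0$, $\delta(u)\lesssim\sigma^pt^2$, and $d_q(u)\gtrsim t$.

\item[(c)] Let $g=t^{-n/p}$ on $(0,t)\cup(2t,3t)$, and let $g=0$ and
$\vartheta=\frac12$ on $(t,2t)$. Then $|C_\sigma|\approx t^n$, $\delta(u)=0$,
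and $d_q(u)\gtrsim t^{n\kappa}$.

\item[(d)] Modify (c) by taking $g=2\sigma$ on $(t,2t)$. Then $|C_\sigma|=0$,
$\delta(u)\lesssim\sigma^pt^n$, and $d_q(u)\gtrsim t^{n\kappa}$.

\item[(e)] For $n=2$, let $g=t^{-2/p}$ on $(0,t)$, and
$\vartheta(r)=t/(r\log\frac1t)$ on $(t,\frac12)$. Then $|C_\sigma|=0$,
$\delta(u)\lesssim t^2/\log\frac1t$, and $d_p(u)\gtrsim t$.
\end{enumerate}

In all five examples $\|\nabla u^\star\|_p\approx1$, so the normalization
\eqref{eq:normal} changes each quantity only by a bounded factor. They show
that neither term of $\EE_\kappa$ in Theorem~\ref{finite} can be replaced by
one of smaller order.

For Theorem~\ref{main}, take $\sigma=\frac12$ and $q<\infty$. In the next two
examples, $\|u\|_q\approx1$.

\begin{enumerate}
\item[(f)] Let $g=t^{-1-n/q}$ on $(0,t)$ and $g=1/t$ on $(1-t,1)$, and let
$g=0$ and $\vartheta=\frac12$ on $(t,2t)$. Then $\delta(u)=0$,
$\|u^\star\chi_{C_\sigma}\|_q\approx t^{n/q}$, and $d_q(u)\gtrsim t^{1/q}$.

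\item[(g)] Let $g=1/t$ on $(\frac13-t,\frac13)\cup(1-t,1)$, and
$\vartheta=t$ on $(\frac13,\frac23)$. Then $|C_\sigma|=0$,
$\|u^\star\chi_B\|_q\lesssim t^{2/q}$, and $d_q(u)\gtrsim t^{1/q}$.
\end{enumerate}

Hence the powers $1/n$ of $\|u^\star\chi_{C_\sigma}\|_q$ and $1/2$ of
$\|u^\star\chi_B\|_q$ in \eqref{eq:main} cannot be increased. We close with
the exponents in the inequality of Cianchi, Esposito, Fusco, and Trombetti.

\begin{corollary}\label{cor:CEFT}
Let $\gamma_1,\gamma_2>0$. There is a constant $K$ such that \eqref{eq:CEFT}
holds for all admissible functions satisfying \eqref{eq:normal} if and only
if \eqref{eq:range} holds.
\end{corollary}

\begin{proof}
Here $q=1$ and $\kappa=1+\frac1n-\frac1p$. Assume \eqref{eq:range}. If
$0<\delta(u)<1$, apply Theorem~\ref{finite} with
$\sigma=\delta(u)^{\gamma_1}$, and use that $|C_\sigma|\le1$. If
$\delta(u)=0$, let $\sigma\to0$. If $\delta(u)\ge1$, use that
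$d_1(u)\lesssim1$.

Conversely, assume \eqref{eq:CEFT}, and suppose first that $p\gamma_1<1$. For
small $\eta$, take example (b) with $t^2=\eta$ if $\kappa\ge\frac12$, and
example (d) with $t^n=\eta$ otherwise. Choose
$\sigma=L\eta^{\gamma_1/(1-p\gamma_1)}$. Then
\[
\delta(u)\lesssim L^p\eta^{1/(1-p\gamma_1)}\,,\qquad
\delta(u)^{\gamma_1}\lesssim L^{p\gamma_1-1}\sigma\,,\qquad
d_1(u)\gtrsim\eta^{\min\{\kappa,1/2\}}\,.
\]
If $L$ is large and fixed, the set $C_{\delta(u)^{\gamma_1}}$ of the
normalized function has measure zero. Letting $\eta\to0$ in \eqref{eq:CEFT}
gives \eqref{eq:range}. Finally, for $\delta(u)\le1$ the right hand side of
\eqref{eq:CEFT} can only grow when $\gamma_1$ is lowered. If
$p\gamma_1\ge1$, the inequality would therefore hold with every
$\gamma_1<1/p$ and the same $\gamma_2>0$, which we have just ruled out.
\end{proof}

\end{document}
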